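\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diag}{diag}
\def\cR{\mathcal{R}}
\def\bL{\mathbb{L}}
\def\tO{\widetilde{O}}
\def\lar{\leftarrow}
\def\T{^{\mathsf T}}

\begin{document}
\title{Random sampling of plane partitions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count and sample plane partitions of arbitrary skew shape with bounded entries, and more generally lozenge and domino tilings of arbitrary regions, faster than by nested dissection. For a region whose boundary has length $L$, the generating function is evaluated in $\tO(L^2)$ arithmetic operations. This is nearly linear in the area when the area is of order $L^2$. A tiling is drawn exactly, under the uniform or the Boltzmann distribution, in $\tO(L^{9/4})$ operations, and any window of side $L^{3/4}$ of such a tiling is drawn in $\tO(L^2)$ operations. These bounds include all preprocessing, require no product formula, and allow holes and periodic weights. As far as we know, the best previous bound for each of these tasks was $O(L^\omega)$, where $\omega$ is the exponent of matrix multiplication.
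\end{abstract}

\maketitle

\section*{Introduction}

A plane partition can be viewed as a heap of cubes, or as a tiling by lozenges of a region of the triangular grid. Bodini, Fusy and Pivoteau~\cite{BFP} showed how to draw large plane partitions at random by combining Boltzmann sampling~\cite{DFLS} with a bijection of Pak~\cite{Pak}. Samplers of a similar kind exist for the hexagon~\cite{Kra,BG}, for the Aztec diamond~\cite{EKLP}, and for Schur processes~\cite{Betea}. Their cost is at least cubic in the side length of the picture. Each of them also rests on a product formula for the generating function, so each is tied to a special family of shapes.

The main use of such samplers is to observe limit shapes and frozen boundaries. These are now studied for general boundary conditions~\cite{CKP,KO}, where no product formula is available. For a general region with boundary of length $L$ and area of order $L^2$, there are two approaches. The first is by Markov chains and coupling from the past~\cite{PW,LRS}. It takes $O(L^4\log L)$ steps for simply connected lozenge regions~\cite{Wil04}; see~\cite{AT} for the single-flip chain on the hexagon. The second is by determinants. Wilson~\cite{Wil97} used nested dissection to sample in $O(L^3)$ arithmetic operations, and Mucha and Sankowski~\cite{MS} lowered this to $O(L^\omega)$, which is also the cost of counting. Their algorithms apply to all planar graphs. In that generality, weighted counting is as hard as computing dense determinants~\cite{CW}, so further progress has to use the lattice.

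This paper shows that the translation invariance of the lattice is enough, whatever the shape of the region. The generating function, that is, the ``oracle'' of the Boltzmann method, can be evaluated in $\tO(L^2)$ operations (Theorem~\ref{theo:count}). The tiles in any window of side $s$ can be drawn exactly in
\[
\tO\big(L^2+sL^{5/4}\big)
\]
operations, hence the whole tiling in $\tO(L^{9/4})$ operations (Theorem~\ref{theo:sample}). In terms of the area $n$, the exponent $\omega/2$ drops to $1$ for counting and to $9/8$ for sampling. The gain does not depend on the current value of $\omega$: the same sampler can be tuned to have exponent $3-1/(\omega-1)$ in $L$, which is less than $\omega$ whenever $\omega>2$.

The method has three steps. We first replace Kasteleyn's matrix by a dense matrix of order $O(L)$ attached to the boundary. We then show that this matrix can be applied to a vector, exactly, in $\tO(L)$ operations. Lanczos' recurrence therefore writes its inverse as a product of two explicit matrices in $\tO(L^2)$ operations. Finally, we never multiply these two factors in full. We extract a block of order $L^{3/4}$, draw the corresponding tiles, and factor again. This is possible because the tiles already drawn only lengthen the boundary.

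The ingredients have the following origins. The reduction to the boundary is the capacitance matrix method of numerical analysis~\cite{BDGG}, which was combined with conjugate gradients in~\cite{PrWi}. The fast product follows the two passes of the multipole method~\cite{GR}, with exact polynomial multiplications in place of truncated expansions, as in fast stencil computations~\cite{Ahmad}. Krylov methods for exact linear algebra go back to Lanczos~\cite{Lan} and Wiedemann~\cite{Wie}; the diagonal preconditioner is that of~\cite{Chen}, and the idea of representing an inverse by Krylov matrices appears in~\cite{Eb}. The recursion on separators is that of~\cite{Wil97,MS}.

The results fall short of the best one could hope for, in three respects. The sampler for the whole tiling is not linear in the area. Operations on real numbers have unit cost, as in~\cite{BFP} and in the operation counts of~\cite{Wil97,MS}. The precision needed may be large, and we claim no improvement in the bit complexity of sampling, although the bound for counting modulo a prime does hold for bit operations. Lastly, for thin or very wrinkled regions, whose area is much smaller than $L^2$, nested dissection can remain faster.

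\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:def} defines regions and weights. Section~\ref{sec:kast} recalls Kasteleyn's determinant and reduces it to the boundary. Section~\ref{sec:lin} factors the inverse of the boundary matrix and fixes the complexity model. The samplers are described and proved correct in Section~\ref{sec:samp}, which ends with the two main theorems. Their running times are established in Section~\ref{sec:comp}.

\section{Definitions}\label{sec:def}

A \emph{site} is a point $v=(x,t)$ of $\mathbb Z^2$, and $t$ is called its \emph{time}. Distances between sites are taken in the maximum norm. A set of sites is \emph{connected} if any two of its sites are joined by a path in the set with steps of length $1$. Put
\[
e_1=(0,1),\qquad e_2=(1,1),\qquad e_3=(1,2).
\]
The graph $\bL$ has a white vertex $w(v)$ and a black vertex $b(v)$ at each site. It has an edge $w(v)b(v)$ of weight $1$, and edges $w(v)b(v+e_i)$ of weight $a_i(v)>0$. If $i$ ranges over $\{1,2\}$, then $\bL$ is the honeycomb lattice, and we set $a_3=0$. If $i$ ranges over $\{1,2,3\}$, then $\bL$ is the square lattice. We assume that
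\begin{equation}\label{eq:per}
a_i(x+p,t)=a_i(x,t)
\end{equation}
for a fixed integer $p\geq1$. The dependence on $t$ is arbitrary. Prescribing the weight $1$ on the edges $w(v)b(v)$ is no restriction, since all the weights at a white vertex can be divided by a common factor. In particular, all doubly periodic weights are covered.

The vertices of $\bL$ are the \emph{cells} of the dual grid, which is triangular or square. A \emph{region} $\cR$ is a finite union of cells. Its \emph{tilings}, by lozenges or by dominoes, are the perfect matchings of the subgraph of $\bL$ that it induces. We fix a connected union $\Gamma$ of grid segments that contains the boundary of $\cR$, and call the number $L$ of these segments the \emph{length} of $\cR$. For a simply connected region, $\Gamma$ is the boundary itself. If there are holes, $\Gamma$ also contains cuts joining them to the outside. The region lies in a square of side $O(L)$.

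The weight of a tiling is the product of the weights of its edges. The \emph{generating function} $Z(\cR)$ is the total weight of all tilings. The \emph{Boltzmann model} gives each tiling a probability proportional to its weight.

Let $\lambda/\mu$ be a skew Young diagram inside an $a\times b$ rectangle. A plane partition of shape $\lambda/\mu$ with entries in $\{0,\dots,c\}$ is a heap of cubes. Viewed from the direction $(1,1,1)$, these heaps are the lozenge tilings of a simply connected region of length $O(a+b+c)$. Adding a cube rotates three lozenges, and moves one edge of step $e_2$ by one unit of time, always in the same direction. Hence, with $a_1=1$ and $a_2(x,t)=q^{\pm t}$ for the appropriate sign, a plane partition with $m$ cubes has probability proportional to $q^m$. The uniform distribution is the case $q=1$.

\section{Kasteleyn's determinant}\label{sec:kast}

Define a matrix $K_0$, indexed by sites, whose only nonzero entries are
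\[
K_0(v,v)=1,\qquad K_0(v,v+e_i)=-a_i(v).
\]
We regard $K_0(v,v')$ as the signed weight of the edge $w(v)b(v')$. A \emph{signed graph} is a finite subgraph $H$ of $\bL$ in which each edge carries this signed weight or its opposite. These entries form a matrix $K_H$, with rows indexed by the white vertices of $H$ and columns by the black ones. We say that $H$ is \emph{coherent} if it has a perfect matching and all its perfect matchings contribute to $\det K_H$ with the same sign. Their total weight is then $|\det K_H|$.

\begin{proposition}[Kasteleyn~\cite{Kas}]\label{prop:kast}
The graph of a tileable region $\cR$ can be made into a coherent signed graph $H_\cR$ by reversing signs only on edges that cross $\Gamma$. These edges can be found in time $O(L^2)$.
\end{proposition}
\begin{proof}
Each hexagonal face of $\bL$ has four negative edges, and each square face has three. By induction on the number of enclosed faces, a simple cycle of length $2m$ enclosing $\nu$ vertices has $m+1+\nu$ negative edges modulo $2$. Two perfect matchings that differ on this cycle therefore give determinant terms whose signs differ by the factor $(-1)^\nu$.

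The enclosed cells of $\cR$ are matched among themselves, so $\nu$ has the parity of the total number of cells in the enclosed holes. For each hole with an odd number of cells, choose a path in $\Gamma$ from the hole to the outside, and reverse the signs of the edges that cross it. A cycle in $\cR$ crosses this path an odd number of times exactly when it encloses the hole. This cancels the factor $(-1)^\nu$. Any two perfect matchings differ on a disjoint union of cycles, so the graph is coherent. There are $O(L)$ holes, and each path has length at most $L$.
\end{proof}

\begin{proposition}[Kenyon~\cite{Ken}]\label{prop:ken}
Let $H$ be coherent. For edges $e=w_eb_e$ and $f=w_fb_f$ of $H$, put
\begin{equation}\label{eq:kernel}
C(e,f)=K_H(w_e,b_e)\,K_H^{-1}(b_e,w_f).
\end{equation}
Under the Boltzmann model, the probability that a perfect matching of $H$ contains a given set $U$ of edges is the principal minor $\det C_U$.
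\end{proposition}

We now reduce $K_H$ to the boundary. A site is \emph{empty} if neither of its two vertices belongs to $H$. A pair of sites $(v,v')$ with $K_0(v,v')\neq0$ is a \emph{defect} of $H$ unless one of the following holds:
\begin{itemize}
\item[--] both $v$ and $v'$ are empty;
\item[--] $w(v)b(v')$ is an edge of $H$ and carries the entry $K_0(v,v')$.
\end{itemize}
A \emph{contour} for $H$ is a finite connected set $\Delta$ of sites that contains both sites of every defect. The sites within a suitable constant distance of $\Gamma$ form a contour $\Delta_\cR$ for $H_\cR$, with $O(L)$ sites.

Let $G(v,v')$ be the total weight of the paths from $v$ to $v'$ with steps $e_i$, a step $e_i$ from $u$ having weight $a_i(u)$. Write $G_\Delta$ for the restriction of $G$ to $\Delta\times\Delta$.

\begin{lemma}\label{lem:boundary}
Let $H$ be coherent, and let $\Delta$ be a contour for $H$ with $N$ sites. There is an $N\times N$ matrix $E$ with $O(N)$ nonzero entries, which can be listed in time $O(N)$, such that $M:=I+EG_\Delta$ satisfies
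\[
\det M=\pm\det K_H,\qquad K_H^{-1}\big(b(v'),w(v)\big)=\big(G_\Delta M^{-1}\big)(v',v)
\]
for all $v,v'\in\Delta$ such that $w(v)$ and $b(v')$ belong to $H$.
\end{lemma}
\begin{proof}
Restrict all matrices to a rectangle $\Omega$ of sites that contains $\Delta$ and $H$. Steps never decrease $x$ or $t$, so a path between two sites of $\Omega$ stays in $\Omega$. Hence $K_0$ is unitriangular on $\Omega$, with inverse $G$.

Call a site \emph{white} or \emph{black} if only its vertex of that colour belongs to $H$. Such a site $v$ lies in $\Delta$, because $(v,v)$ is a defect. Since $H$ has a perfect matching, there is a bijection $\varphi$ from black sites to white sites. Define
\[
K'(v,v')=\begin{cases}
K_H(w(v),b(v'))&\text{if $w(v)$ and $b(v')$ belong to $H$,}\\
K_0(v,v')&\text{if $v$ and $v'$ are empty,}\\
1&\text{if $v$ is black and $v'=\varphi(v)$,}\\
0&\text{otherwise.}
\end{cases}
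\]
Up to the order of its rows and columns,$K'$ is the direct sum of $K_H$, a unitriangular matrix and a permutation matrix. Thus $\det K'=\pm\det K_H$, and $K_H^{-1}$ is a block of $K'^{-1}$.

The difference $E=K'-K_0$ vanishes except at the defects and at the pairs $(v,\varphi(v))$. So it has $O(N)$ nonzero entries, all in $\Delta\times\Delta$. We have $K'=(I+EG)K_0$, and with respect to the partition $(\Delta,\Omega\setminus\Delta)$,
\[
I+EG=\begin{pmatrix}M&*\\0&I\end{pmatrix}.
\]
Therefore $\det K'=\det M$. Moreover, the $\Delta\times\Delta$ block of $K'^{-1}=G(I+EG)^{-1}$ is $G_\Delta M^{-1}$.
\end{proof}

\section{Linear algebra on the boundary}\label{sec:lin}

The matrix $M$ is dense, and we only access it through products with vectors. The next lemma is the one place where~\eqref{eq:per} is used. Its proof is in Section~\ref{sec:product}.

\begin{lemma}[Fast product]\label{lem:product}
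For any connected set $\Delta$ of $N$ sites, the product of $G_\Delta$ or $G_\Delta\T$ with a vector can be computed in $\tO(N)$ operations, over any field containing the weights. The same then holds for $M$ and $M\T$.
\end{lemma}

Algorithm~\ref{algo:factor} is Lanczos' recurrence, applied after a random scaling of the rows.

\begin{algorithm}[ht]\small
\caption{$\textsc{Factor}(M)$, for an invertible real $N\times N$ matrix $M$}\label{algo:factor}
Draw $d$, $x_0$, $y_0$ independently and uniformly in $(0,1)^N$\;
Let $A$ denote $\diag(d)M$; put $x_{-1}=y_{-1}=0$, $h_{-1}=1$, $P_{-1}=0$, $P_0=1$\;
\For{$j\lar0$ \KwTo $N-1$}{
$h_j\lar y_j\T Ax_j$;\quad $\sigma_j\lar y_j\T A^2x_j/h_j$;\quad $\tau_j\lar h_j/h_{j-1}$\;
$x_{j+1}\lar(A-\sigma_j)x_j-\tau_jx_{j-1}$;\quad $y_{j+1}\lar(A\T-\sigma_j)y_j-\tau_jy_{j-1}$\;
$P_{j+1}(z)\lar(z-\sigma_j)P_j(z)-\tau_jP_{j-1}(z)$\;}
\Return{$X=(x_j/h_j)_{0\leq j<N}$,\ \ $Y=(\diag(d)y_j)_{0\leq j<N}$,\ \ $\delta=(-1)^NP_N(0)/\prod_id_i$}\;
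\end{algorithm}

\begin{lemma}\label{lem:factor}
With probability $1$, Algorithm~\ref{algo:factor} makes no division by zero, and its output satisfies $M^{-1}=XY\T$ and $\det M=\delta$.
\end{lemma}
\begin{proof}
The polynomial $\chi(z,d)=\det(z-\diag(d)M)$ is monic in $z$ and has degree at most $1$ in each $d_i$. Suppose that it has a repeated factor in $\mathbb R(d)[z]$. By Gauss' lemma, $F^2$ then divides $\chi$ for some $F\in\mathbb R[d][z]$ that is monic and of positive degree in $z$. Comparing degrees shows that $F$ does not depend on $d$. So $F$ divides $\chi(z,0)=z^N$, and $z$ divides $\chi$. This contradicts $\det M\neq0$. Hence the discriminant of $\chi$ is a nonzero polynomial in $d$, and almost surely $A$ has distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_N$.

Fix such a $d$, and consider the linear form on polynomials
\[
\ell(f)=y_0\T Af(A)x_0=\sum_ic_if(\lambda_i).
\]
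For $m\leq N$, the Cauchy--Binet formula gives
\[
\det\big(\ell(z^{i+j})\big)_{0\leq i,j<m}=\sum_{|U|=m}\ \prod_{i\in U}c_i\prod_{\substack{i,j\in U\\ i<j}}(\lambda_i-\lambda_j)^2 .
\]
The vector $(c_i)$ takes every value as $x_0,y_0$ range over $\mathbb C^N$. So this determinant is a nonzero polynomial in $(x_0,y_0)$, and almost surely it does not vanish for any $m\leq N$. The form $\ell$ then has monic orthogonal polynomials $P_0,\dots,P_N$, with $\ell(P_j^2)\neq0$ for $j<N$. The algorithm computes them by their three-term recurrence, with $x_j=P_j(A)x_0$, $y_j=P_j(A\T)y_0$ and $h_j=\ell(P_j^2)$.

By orthogonality, the matrix $(y_i\T Ax_j)_{0\leq i,j<N}$ equals $\diag(h)$. Therefore $A^{-1}=\sum_{j<N}x_jy_j\T/h_j$, which gives $M^{-1}=XY\T$. Also $y_i\T Ax_N=0$ for all $i<N$, so $P_N(A)x_0=0$. As $x_0,\dots,x_{N-1}$ are linearly independent, $P_N$ is the characteristic polynomial of $A$. The formula for $\delta$ follows.
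\end{proof}

\noindent{\bf Complexity model.}
The four arithmetic operations on real numbers, comparisons, and uniform draws from $(0,1)$ have unit cost. No integer part of a real number is taken, and no oracle is assumed. The input consists of $\Gamma$, the region, and the $O(L)$ weights that determine the others through~\eqref{eq:per}. The current graph is stored in an array of size $O(L^2)$. The notation $\tO$ hides powers of the logarithm of its argument, and constants depending on $p$. All bounds in this model hold with probability $1$.

\section{Samplers for tilings}\label{sec:samp}

\subsection{Drawing a block of edges}

Let $C$ be a matrix indexed by a finite set $S$. A random subset of $S$ has \emph{kernel} $C$ if it contains each $U\subseteq S$ with probability $\det C_U$. Algorithm~\ref{algo:block} is the standard way of drawing such a subset by block elimination.

\begin{algorithm}[ht]\small
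\caption{$\textsc{Block}(C)$, for a kernel $C$ on $S$}\label{algo:block}
\lIf{$S=\{e\}$}{\Return{$\{e\}$ with probability $C(e,e)$, and $\varnothing$ otherwise}}
Split $S$ into halves $S_1,S_2$, and $C$ into the corresponding blocks $C_{ij}$\;
$U_1\lar\textsc{Block}(C_{11})$\;
Let $J$ be the diagonal matrix on $S_1$ with entries $1$ on $S_1\setminus U_1$ and $0$ on $U_1$\;
$U_2\lar\textsc{Block}\big(C_{22}-C_{21}(C_{11}-J)^{-1}C_{12}\big)$\;
\Return{$U_1\cup U_2$}\;
\end{algorithm}

\begin{lemma}\label{lem:block}
If $C$ is the kernel of a random subset of $S$, then $\textsc{Block}(C)$ has the distribution of that subset.
\end{lemma}
\begin{proof}
Let $U\subseteq S_2$. By inclusion--exclusion, the probability that the random subset meets $S_1$ exactly in $U_1$ and contains $U$ is
\[
(-1)^{|S_1\setminus U_1|}\det\big(C_{S_1\cup U}-(J\oplus0)\big).
\]
The case $U=\varnothing$ shows that $C_{11}-J$ is invertible for every possible outcome $U_1$. Dividing by that case shows that, conditionally on $U_1$, the part in $S_2$ has the stated Schur complement as its kernel. The lemma follows by induction on $|S|$.
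\end{proof}

\subsection{Drawing the edges along a contour}

Let $\Delta$ be a contour for a coherent graph $H$. We say that $\Delta$ \emph{covers} a set $S$ of edges if it contains every site within distance $2$ of an endpoint of an edge of $S$. Algorithm~\ref{algo:cut} decides which edges of $S$ belong to the random matching, and modifies $H$ accordingly.

\begin{algorithm}[ht]\small
\caption{$\textsc{Cut}(H,\Delta,S)$, where $\Delta$ has $N$ sites and covers $S$}\label{algo:cut}
\While{some edge of $S$ is still in $H$}{
Let $S'$ consist of $\lceil N^{3/4}\rceil$ such edges, or of all of them if there are fewer\;
List the entries of the matrix $E$ of Lemma~\ref{lem:boundary} for the current graph $H$\;
$(X,Y)\lar\textsc{Factor}(I+EG_\Delta)$;\quad $X\lar G_\Delta X$\;
Compute the kernel~\eqref{eq:kernel} on $S'$ from the relevant rows of $X$ and $Y$; call it $C$\;
$U\lar\textsc{Block}(C)$, and output the edges of $U$\;
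Delete from $H$ the edges of $S'$ and the endpoints of the edges of $U$\;}
\end{algorithm}

\begin{lemma}\label{lem:cut}
The edges output by $\textsc{Cut}(H,\Delta,S)$ are distributed as the intersection of $S$ with a perfect matching of $H$ under the Boltzmann model. Conditionally on them, the rest of the matching follows the Boltzmann model on the remaining graph. This graph is coherent.
\end{lemma}
\begin{proof}
Assume that at the start of a round $H$ is coherent and $\Delta$ is a contour for it. By Lemmas~\ref{lem:boundary} and~\ref{lem:factor}, the matrix $XY\T$, formed with the updated $X$, contains the required entries of $K_H^{-1}$. By Proposition~\ref{prop:ken} and Lemma~\ref{lem:block}, the set $U$ has the right distribution.

Adding $U$ is a bijection from the perfect matchings of the reduced graph to the perfect matchings of $H$ that meet $S'$ in $U$. It multiplies all weights by one constant, and all determinant terms by one constant. So the reduced graph is coherent, and it carries the conditional distribution. Every new defect involves the site of an endpoint of an edge of $S'$. Since $\Delta$ covers $S$, it remains a contour.
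\end{proof}

\subsection{Drawing a tiling}

A \emph{square} is a set of $r\times r$ sites, where $r$ is a power of $2$. For a square $Q$, let $\Delta_Q$ consist of
\begin{itemize}
\item[--] the sites within distance $5$ of the border of $Q$ or of one of its two midlines;
\item[--] the sites of $\Delta_\cR\cap Q$;
\item[--] if $\Delta_\cR\subseteq Q$, a straight segment joining $\Delta_\cR$ to the border of $Q$.
\end{itemize}
The set $\Delta_Q$ is connected. Indeed, since $\Delta_\cR$ is connected, each component of $\Delta_\cR\cap Q$ reaches the border of $Q$ unless $\Delta_\cR\subseteq Q$.

\begin{algorithm}[ht]\small
\caption{$\textsc{Tile}(H,Q)$, for a coherent graph $H$ with all its sites in $Q$}\label{algo:tile}
\lIf{$H$ is empty or $Q$ is a single site}{output the edge of $H$, if any, and stop}
Let $S$ be the set of edges of $H$ that join two different quadrants of $Q$\;
$\textsc{Cut}(H,\Delta_Q,S)$\;
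\lForEach{quadrant $Q'$ of $Q$}{$\textsc{Tile}(\text{the part of $H$ in $Q'$},Q')$}
\end{algorithm}

A \emph{window} is a square $W$ that meets $\cR$ and has side $s=O(L)$. The procedure $\textsc{SampleWindow}[\cR,W]$ starts from $H=H_\cR$. It first calls \textsc{Cut} on the edges that have exactly one endpoint in $W$. The contour for this call consists of $\Delta_\cR$, the sites within distance $5$ of the border of $W$, and a path of length $O(L)$ joining the two. It then calls $\textsc{Tile}$ on $W$, with the part of the remaining graph that lies in $W$. When $W$ contains the whole region, we call the procedure $\textsc{SampleTiling}[\cR]$.

\begin{lemma}\label{lem:correct}
The output of $\textsc{SampleWindow}[\cR,W]$ is distributed as the set of tiles with a cell in $W$, in a tiling of $\cR$ under the Boltzmann model.
\end{lemma}
\begin{proof}
We first check that each call to \textsc{Cut} is legitimate. For the first call this is clear. The graph passed to $\textsc{Tile}$ on a square $Q$ is obtained from $H_\cR$ by deleting the vertices outside $Q$ and some endpoints of edges that leave $Q$. So each of its defects is either a defect of $H_\cR$ with both sites in $Q$, or has both sites within distance $5$ of the border of $Q$. Hence $\Delta_Q$ is a contour for it. It also covers the edges between quadrants, whose endpoints are within distance $2$ of a midline.

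After a call to \textsc{Cut}, the remaining graph is a disjoint union of parts. The Boltzmann model on it is the product of the models on the parts. Each part is coherent, as one sees by fixing perfect matchings of the other parts. The lemma follows from Lemma~\ref{lem:cut} by induction on the side of the square.
\end{proof}

\begin{theorem}[Generating function of an arbitrary region]\label{theo:count}
Let $\cR$ be a tileable region of length $L$, in the triangular or the square grid, with weights satisfying~\eqref{eq:per}. Then $Z(\cR)$ can be computed in $\tO(L^2)$ operations. Within the same bound, one can compute the probabilities of all the tiles along any given path of length $O(L)$ in $\cR$.

The number of tilings of $\cR$ modulo a prime of $O(\log L)$ bits can be computed in an expected number $\tO(L^2)$ of bit operations.
\end{theorem}

\begin{theorem}[Samplers for an arbitrary region]\label{theo:sample}
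Under the same assumptions, $\textsc{SampleWindow}[\cR,W]$ is an exact sampler for the tiles in a window $W$ of side $s$, and it uses $\tO(L^2+sL^{5/4})$ operations. In particular, $\textsc{SampleTiling}[\cR]$ is an exact sampler for the Boltzmann model on $\cR$, and it uses $\tO(L^{9/4})$ operations.
\end{theorem}

For instance, let $\lambda/\mu$ be any skew diagram in an $a\times b$ rectangle, and let $q>0$. A plane partition of shape $\lambda/\mu$ with entries at most $c$ can be drawn, with probability proportional to $q^{\text{size}}$, in $\tO((a+b+c)^{9/4})$ operations. The generating function of these plane partitions can be evaluated at $q$ in $\tO((a+b+c)^2)$ operations.

\section{Analysis of the complexity}\label{sec:comp}

It remains to prove Lemma~\ref{lem:product} and the running times in Theorems~\ref{theo:count} and~\ref{theo:sample}. The only geometric fact needed is the following.

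\begin{lemma}\label{lem:cover}
A connected set of $N$ sites meets $O(1+N/r)$ squares of any grid of mesh $r$.
\end{lemma}
\begin{proof}
A walk around a spanning tree visits the whole set in fewer than $2N$ steps. Any $r$ consecutive sites of this walk meet at most four squares.
\end{proof}

\subsection{Complexity of a product with the boundary matrix}\label{sec:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
A half-turn of the plane exchanges $G$ with the transpose of a matrix of the same kind, whose weights again satisfy~\eqref{eq:per}. So it suffices to treat $G_\Delta\T$. Given a vector $y$ supported on $\Delta$, we must compute $f(v')=\sum_vy(v)G(v,v')$ for $v'\in\Delta$. This function satisfies
\[
f(v)=y(v)+\sum_ia_i(v-e_i)f(v-e_i).
\]
We may assume that the times in $\Delta$ lie in $[0,D)$, where $D\leq2N$ is a power of $2$. Then $f$ vanishes at negative times.

Define the \emph{state} at time $t$ as the pair of rows $\mathbf f_t=(f(\cdot,t),f(\cdot,t-1))$, and put $\mathbf y_t=(y(\cdot,t),0)$. The recurrence reads
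\[
\mathbf f_t=A_t\mathbf f_{t-1}+\mathbf y_t .
\]
The operator $A_t$ commutes with the shift by $p$, and the value of $A_t\mathbf f$ at $x$ depends only on the values of $\mathbf f$ at $x$ and $x-1$. For a dyadic interval $T=[t_0,t_0+r)$, put $A_T=A_{t_0+r-1}\cdots A_{t_0}$. Its value at $x$ depends only on the positions in $[x-r,x]$. If positions are grouped by their residue modulo $p$, then $A_T$ is the multiplication by a $2p\times2p$ matrix of polynomials of degree $O(r)$.

Polynomials of degree $m$ are multiplied in $\tO(m)$ operations over any field~\cite{CK}. Thus all the matrices $A_T$ are obtained, each from its two halves, in $\tO(D)$ operations. Also, applying $A_T$ to a state supported on an interval of length $m\geq r$ costs $\tO(m)$.

Let $X_T$ be the set of abscissae of the sites of $\Delta$ with time in $T$, and put $V_T=X_T+[-r,r]$. We attach two states to $T$:
\begin{itemize}
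\item[--] $\mathbf u_T$ is the state at time $t_0+r-1$ produced by the terms $\mathbf y_t$ with $t\in T$ alone. It is supported on $V_T$.
\item[--] $\mathbf v_T$ is the true state $\mathbf f_{t_0-1}$. We compute it only on $V_T$.
\end{itemize}
If $T'$ and $T''$ are the first and second halves of $T$, then
\begin{equation}\label{eq:passes}
\mathbf u_T=A_{T''}\mathbf u_{T'}+\mathbf u_{T''},\qquad
\mathbf v_{T'}=\mathbf v_T,\qquad
\mathbf v_{T''}=A_{T'}\mathbf v_T+\mathbf u_{T'} .
\end{equation}
The first relation gives all the $\mathbf u_T$, starting from $\mathbf u_{\{t\}}=\mathbf y_t$. The other two then give all the $\mathbf v_T$, starting from $\mathbf v_{[0,D)}=0$. The restrictions are consistent: $V_{T'}\subseteq V_T$, and computing $\mathbf v_{T''}$ on $V_{T''}$ uses $\mathbf v_T$ only on $X_{T''}+[-r,r/2]\subseteq V_T$. Finally, $\mathbf f_t=A_t\mathbf v_{\{t\}}+\mathbf y_t$ gives $f$ on $\Delta$.

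The set $V_T$ is a disjoint union of intervals of length at least $r$, so the steps~\eqref{eq:passes} for $T$ cost $\tO(|V_T|)$. Each square of the grid of mesh $r$ that meets $\Delta$ contributes at most $3r$ points to one set $V_T$. By Lemma~\ref{lem:cover}, the intervals of length $r$ therefore satisfy
\[
\sum_T|V_T|=O(N+r)=O(N).
\]
There are $O(\log N)$ values of $r$, which proves the bound for $G_\Delta\T$. The bounds for $M$ and $M\T$ follow because $E$ has $O(N)$ nonzero entries.
\end{proof}

\subsection{Complexity of counting}

Algorithm~\ref{algo:factor} makes $O(N)$ products with $M$ or $M\T$, and $O(N^2)$ other operations. By Lemma~\ref{lem:product}, it costs $\tO(N^2)$. So does the computation of $G_\Delta X$, one column at a time.

\begin{proof}[Proof of Theorem~\ref{theo:count}]
Apply Lemma~\ref{lem:boundary} to $H_\cR$, with a contour that consists of $\Delta_\cR$, a neighbourhood of the given path, and a path joining the two. It has $N=O(L)$ sites. Algorithm~\ref{algo:factor} gives $Z(\cR)=|\det M|$. By Proposition~\ref{prop:ken}, the probability of a tile along the path is its signed weight times the scalar product of a row of $G_\Delta X$ with a row of $Y$. Each of these $O(L)$ scalar products costs $O(L)$.

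For the last assertion, take all the weights equal to $1$, so that $M$ is an integer matrix. Over a finite field, Wiedemann's Las Vegas algorithm computes the determinant of an $N\times N$ matrix with an expected number $\tO(N)$ of matrix--vector products and $\tO(N^2)$ further field operations~\cite{Wie,KS}. If the field is too small, one works in an extension of degree $O(\log N)$. By Lemma~\ref{lem:product}, this gives $\det M=\pm Z(\cR)$ modulo the prime in $\tO(L^2)$ bit operations.

To find the sign, compute one tiling. A perfect matching of a planar bipartite graph can be found in nearly linear time~\cite{MN,FR}. The sign is that of the corresponding term of $\det K'$ in the proof of Lemma~\ref{lem:boundary}, and it is computed in time $O(L^2)$.
\end{proof}

\subsection{Complexity of a cut}

We use two known bounds. Two $m\times m$ matrices can be multiplied by a bilinear algorithm in $O(m^{2.373})$ operations~\cite{LG}. An $m\times m^2$ matrix can be multiplied by an $m^2\times m$ matrix by a bilinear algorithm in $O(m^{3.252})$ operations~\cite{LGU}. Composing the first algorithm twice with the second multiplies an $m^3\times m^4$ matrix by an $m^4\times m^3$ matrix in $O(m^8)$ operations, because $2\times2.373+3.252<8$. In other words,
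\begin{equation}\label{eq:rect}
\text{a product of format }\ N^{3/4}\times N\times N^{3/4}\ \text{ costs }O(N^2).
\end{equation}

\begin{lemma}\label{lem:costcut}
If $\Delta$ has $N$ sites, then $\textsc{Cut}(H,\Delta,S)$ uses $\tO(N^2+|S|N^{5/4})$ operations.
\end{lemma}
\begin{proof}
There are at most $1+|S|/N^{3/4}$ rounds. In each round, the factors $X$ and $Y$ cost $\tO(N^2)$, as seen above. The kernel on $S'$ is the product of $|S'|$ rows of $X$ with the transpose of $|S'|$ rows of $Y$, followed by a scaling of the rows. By~\eqref{eq:rect}, it costs $O(N^2)$.

A real invertible $k\times k$ matrix $B$ is inverted in $O(k^{2.373})$ operations, by applying block elimination to the positive definite matrix $B\T B$. So the cost $c(k)$ of \textsc{Block} on $k$ edges satisfies $c(k)\leq2c(\lceil k/2\rceil)+O(k^{2.373})$. It follows that $c(k)=O(k^{2.373})$, which is $O(N^2)$ for $k\leq\lceil N^{3/4}\rceil$. Each round thus costs $\tO(N^2)$.
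\end{proof}

\subsection{Complexity of the samplers}

\begin{proof}[Proof of Theorem~\ref{theo:sample}]
Exactness is Lemma~\ref{lem:correct}. The graph $H_\cR$ is built in time $O(L^2)$. The first call to \textsc{Cut} has $N=O(L)$ and $|S|=O(s)$, so it costs $\tO(L^2+sL^{5/4})$ by Lemma~\ref{lem:costcut}.

Now consider the calls to \textsc{Tile} on the squares $Q$ of a given side $r\leq s$. Each has $|S|=O(r)$, and its contour has
\[
N_Q\leq|\Delta_\cR\cap Q|+O(r)
\]
sites. Apart from its recursive calls, it costs $\tO(N_Q^2+rN_Q^{5/4})$.

By Lemma~\ref{lem:cover}, only $O(1+L/r)$ of these squares meet $\Delta_\cR$. They are disjoint, so the sum of their $N_Q$ is $O(L)$. Since $\sum N_Q^\alpha\leq(\sum N_Q)^\alpha$ for $\alpha\geq1$, together they cost $\tO(L^2+rL^{5/4})$.

There are at most $(s/r)^2$ other squares, and each has $N_Q=O(r)$. Together they cost
\[
\tO\big((s/r)^2r^{9/4}\big)=\tO(s^{9/4})=\tO(sL^{5/4}).
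\]
Summing over the $O(\log L)$ values of $r$ gives $\tO(L^2+sL^{5/4})$. A window containing the whole region has $s=O(L)$, which gives the bound $\tO(L^{9/4})$.
\end{proof}

The exponent $3/4$ enters only through~\eqref{eq:rect}. Suppose that square matrices can be multiplied in $O(m^\omega)$ operations for some $\omega>2$. Then blocks of $k=N^{1/(\omega-1)}$ edges can be used instead, since the product splits into $N/k$ square products, of total cost $O(Nk^{\omega-1})=O(N^2)$. The same proof gives a sampler of cost $\tO(L^\kappa)$, where
\[
\kappa=3-\frac1{\omega-1}=\omega-\frac{(\omega-2)^2}{\omega-1}.
\]
The sampler thus stays ahead of nested dissection under any improvement of $\omega$ short of $\omega=2$. Whether a whole tiling of an arbitrary region can be drawn in $\tO(L^2)$ operations, preprocessing included, is not settled here.

\end{document}
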